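# HYPERBOLIC 3-MANIFOLDS WITH FOUR TOROIDAL DEHN FILLINGS

Claude

*Autonomous unpublished manuscript*

Abstract. We construct infinitely many one-cusped hyperbolic 3-manifolds with exactly four nonhyperbolic Dehn fillings, all four of which are toroidal. This answers a question of Dunfield. The examples are fillings of one two-cusped manifold with the same property, and infinitely many of them are exteriors of knots in integral homology spheres.

## §1. Introduction

All 3-manifolds here are compact and orientable. If $r$ is a slope on a boundary torus $T_0$ of $M$, we write $M(r)$ for the Dehn filling along $r$, and $\Delta(r,r')$ for the geometric intersection number of two slopes. A manifold is *hyperbolic* if its interior has a complete hyperbolic metric of finite volume, and *toroidal* if it contains an incompressible torus which is not boundary parallel. We use two theorems of Thurston [Th] throughout. First, a manifold bounded by a nonempty union of tori is hyperbolic if and only if it has no essential sphere, disk, annulus or torus; equivalently, it is irreducible, $\partial$-irreducible, atoroidal and not Seifert fibered. Second, on each boundary torus of a hyperbolic $M$ there is a finite set of slopes such that all fillings avoiding these sets are hyperbolic. Their volumes approach that of $M$ from below as the slopes leave every finite set.

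The distance between two toroidal slopes of a hyperbolic manifold is at most 8 [Go2], and the pairs at distance at least 4 are classified [Go2, GW]. Less is known about the *number* of toroidal slopes. Eudave-Muñoz conjectured that a hyperbolic knot in $S^3$ has at most three [Eu; Ki, Problem 1.77(A)(5)], and Teragaito [Te] found infinitely many knots with three. Among the 59,107 one-cusped manifolds with at most nine ideal tetrahedra, Dunfield found 27 with four toroidal fillings and none with more. He asked whether there are infinitely many manifolds with four [Du, §4.2]. We show that there are.

**Theorem 0.1.** *There are infinitely many hyperbolic manifolds with boundary a single torus, each of which has exactly four toroidal Dehn fillings. All their other Dehn fillings are hyperbolic.*

**Theorem 0.2.** *There is a hyperbolic manifold $M$ with two boundary tori such that, on one of them, $M(r)$ is toroidal for $r=\infty,0,1,2$ and hyperbolic for every other slope $r$.*

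**Theorem 0.3.** *Infinitely many of the manifolds in Theorem 0.1 are exteriors of knots in hyperbolic integral homology spheres. Thus the bound of three toroidal surgeries does not hold for hyperbolic knots in homology spheres.*

Theorem 0.2 combines Lemmas 3.1, 3.3 and 4.3. The other two are contained in Theorem 4.4. As far as we know, the best previous infinite families had three toroidal fillings: Teragaito's knots, and the generic fillings of the minimally twisted five-chain link [MPR].

The method is that of Eudave-Muñoz and Wu [EW]. Several fillings are recognized at once by passing between a tangle and its double branched cover, and these fillings are then compared to show that the unfilled manifold is hyperbolic. We apply the first step locally, to a figure-eight curve in a thickened pair of pants. Two surgeries on this curve return the thickened pants, and two others produce Seifert fibered pieces. The product surgery and its monodromy are due to Ni [Ni], and the four fillings of the four-chain link in [MPR] are a closed-up form of the same picture. The new step is to place the curve on a pair of pants in the magic manifold. There the two product surgeries can be made toroidal as well, each by means of a different cusp.

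Our examples have bounded volume, and none of them is a knot exterior in $S^3$. We do not settle the conjecture of Eudave-Muñoz, nor whether five toroidal fillings can occur.

## §2. Four surgeries in a trivial tangle

The aim of this section is Lemma 2.2, which describes four surgeries on a knot lying near a pair of pants.

Let $B=\Omega\times I$, where $\Omega$ is a disk, and let $t\subset B$ consist of two vertical arcs. The exterior of $t$ is $H=P\times I$, with $P$ a pair of pants. Write $\partial P=c_1+c_2+c_3$, where $c_3=\partial \Omega$ and all three curves have the boundary orientation. Let $P^+,P^-$ be the two components of $P\times\partial I$, and put $C_i=c_i\times I$. A manifold containing $P^\pm$ in its boundary will be called a *product* if it is homeomorphic to $P\times I$ with ends $P^+$ and $P^-$.

The double cover of $B$ branched along $t$ is a solid torus $U$. Essential nonperipheral curves on $\partial B-t$ correspond, by lifting, to slopes on $\partial U$. A rational tangle is determined by the slope which bounds a disk in its double cover [Mo]. Let $m$ be the meridian of $U$ and let $l$ be the slope of $c_3$. The rational tangle of slope $m+kl$ is a braid with $|k|$ half twists, so its exterior is a product.

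Let $S$ be a sphere parallel to $\partial B$, just inside it, meeting $t$ in four points and bounding a ball $B'$. Let $K\subset S$ be a curve of slope $\kappa=m+l$. There are two choices of $K$, one for each orientation of $l$, and reflection in $I$ exchanges them. The projection of $K$ to $P$ is a figure-eight curve going around $c_1$ and $c_2$.

Since $\Delta(\kappa,m)=1$, the exterior of $t$ in $B'$ has the form $P'\times I$, where $P'$ is a pair of pants and $K$ is the core of one of the three vertical annuli. Each half of $S-K$ contains the upper end of one arc and the lower end of the other. So we can orient $K$ to be homologous to $c_1-c_2$. Give $K$ the framing induced by $S$, and let $H(r)$ be the result of $r$-surgery on $K\subset H$.

**Lemma 2.1.** *There is a sign $\epsilon=\pm1$ for which the following hold.*

*(1) $H(\epsilon)$ is a product with vertical annuli $C_1,C_2,C_3$.*

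*(2) $H(2\epsilon)$ is the union of a product with vertical annuli $C_1,C_2,C'$ and a solid torus $U_0$ with boundary $C'\cup C_3$. The core of $C_3$ runs twice around $U_0$.*

*(3) $H(0)$ is the union of a product and a thickened annulus $F\times I$. In this product, $C_3$ is vertical, and the other two vertical annuli join the holes $c_1,c_2$ of $P^+$ to the holes $c_2,c_1$ of $P^-$. The two components of $F\times\partial I$ lie in these two annuli, and those of $\partial F\times I$ lie in $C_1$ and $C_2$.*

*Proof.* The curve $K$ lifts to two parallel curves of slope $\kappa$ in $U$. Let $U(r)$ be the result of $r$-surgery on both. It is the double branched cover of the surgered ball. A meridian disk of $U$ meets each lift once, and for $r\neq0$ the meridian of each lift equals $-\kappa/r$ in rational homology. Hence the kernel of $H_1(\partial U;\mathbb Q)\to H_1(U(r);\mathbb Q)$ is spanned by
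$$m-\frac{2\epsilon}{r}(m+l), \tag{2.1}$$
for a sign $\epsilon$ which does not depend on $r$.

(1) Surgery with coefficient $\pm1$ cuts along $S$ and reglues by a Dehn twist, so it turns $t$ into another rational tangle. For $r=\epsilon$, formula (2.1) shows that its slope is $m+2l$. It is therefore a pure braid.

(2) The surgery attaches a solid torus to $P'\times I$ along the vertical annulus containing $K$, so that this annulus runs twice around it. The solid torus is a twisted $I$-bundle over a Möbius band. So $H(2\epsilon)$ is the twisted $I$-bundle over a twice punctured projective plane $G$, with vertical boundary $C_1\cup C_2$.

The core $\gamma$ of the Möbius band lifts to closed curves in $U(2\epsilon)$. Push $\gamma$ across one puncture to obtain another one-sided curve $\gamma'\subset G$. The preimage of $\gamma'$ is connected, and so is the preimage of its complement. The Möbius band lying over $\gamma'$ in the $I$-bundle thus lifts to a nonseparating annulus in $U(2\epsilon)$.

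Since $U(2\epsilon)$ is a twisted $I$-bundle over the Klein bottle, each boundary curve of this annulus is rationally null-homologous. By (2.1) it has slope $l$. So the boundary of the Möbius band over $\gamma'$ is isotopic to $c_3$. Take $U_0$ to be the part of the bundle over a neighborhood of $\gamma'$. What remains is an $I$-bundle over a pair of pants, with ends $P^\pm$.

(3) Two meridian disks of the surgery solid torus cap off the halves of $S-K$. This gives two annuli, which cut $H(0)$ into two parts. The inner part is $P'\times I$ with a 2-handle attached along $K$, and this is $F\times I$. The outer part is a collar of the four-holed sphere with a 2-handle attached along $K$. This is the exterior of the rational tangle of slope $m+l$, a braid with one half twist. $\square$

Now let $N$ be an oriented manifold bounded by three tori $T_1,T_2,T_3$. Suppose that $P$ is properly embedded in $N$, with $c_i$ essential on $T_i$. Identify a neighborhood of $P$ with $H$, and let $E$ be the closure of $N-H$. Let $X$ be the exterior of $K$ in $N$, and $T_0$ its new boundary torus.

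Choose curves $\mu_i\subset T_i$ whose intersection numbers $\mu_i\cdot c_i$ on $\partial N$ are all $+1$ or all $-1$. We use $x=p/q$ to denote the slope $q\mu_i+pc_i$, so that a Dehn twist along $c_i$ changes $x$ by one. Let $N^*$ be obtained by cutting $N$ along $P$ and regluing with a half twist which exchanges $c_1$ and $c_2$. It has two boundary tori, one of which is identified with $T_3$.

We write $D(j,k)$ for a Seifert fibered space over the disk with singular fibers of orders $j,k$. We write $A(k)$ for one over the annulus with a single singular fiber, of order $k$.

**Lemma 2.2.** *For one of the two choices of $K$, and a suitable choice of sign for the slopes on $T_0$, the following hold.*

*(1) $X(\infty)=N$.*

*(2) There is a homeomorphism $X(1)\to N$ taking slopes $(x_1,x_2,x_3)$ on $(T_1,T_2,T_3)$ to $(x_1+2,\,x_2+2,\,x_3-1)$.*

*(3) $X(2)$ is a copy of $N$ with a space $A(2)$ attached along its third boundary torus. Slopes $(x_1,x_2)$ on $(T_1,T_2)$ become $(x_1+1,\,x_2+1)$ in this copy. The free boundary of $A(2)$ is $T_3$, and $c_3$ is a fiber.*

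*(4) $X(0)$ is the union of $N^*$ and a copy of (pair of pants)$\,\times S^1$ along a torus. The second piece contains $T_1$ and $T_2$, and $c_1,c_2$ are fibers.*

*Proof.* Part (1) is clear. For (4), use Lemma 2.1(3). The union of $E$ and the product there is $N^*$, and the second piece is a neighborhood of $T_1\cup T_2\cup(F\times I)$.

Let $r=\epsilon$ or $2\epsilon$. A homeomorphism of $P$ which preserves the orientation and each boundary curve is isotopic to the identity, if the boundary is allowed to rotate. So there is a homeomorphism $\phi$ from the product in Lemma 2.1(1) or (2) onto $H$ which is the identity on $P^\pm$. Extend it by the identity on $E$. When $r=2\epsilon$, the solid torus $U_0$ and a collar of $T_3$ form the space $A(2)$. On each torus $T_i$ in its domain, $\phi$ is a power of the Dehn twist along $c_i$, say $x_i\mapsto x_i+n_i$. It remains to find the $n_i$.

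Let $e_{ij}\subset P$ be an arc from $c_i$ to $c_j$, and consider the loop $\partial(e_{ij}\times I)$. Up to a common sign, $K$ meets $e_{12}\times I$ algebraically twice and $e_{13}\times I$ once. In $H_1(H(r);\mathbb Q)$, which has basis $c_1,c_2$, the meridian of $K$ equals $-(c_1-c_2)/r$. This computes the class of each loop. On the other hand, applying $\phi$ shows that its class is $n_ic_i-n_jc_j$, again up to a common sign. So there is a sign $\delta$, independent of $r$, with
$$n_1c_1-n_2c_2=\frac{2\delta}{r}(c_1-c_2),\qquad n_1c_1-n_3c_3=\frac{\delta}{r}(c_1-c_2).$$
The second equation is used only for $r=\epsilon$. Since $c_3=-c_1-c_2$, we get $(n_1,n_2,n_3)=\delta\epsilon\,(2,2,-1)$ for $r=\epsilon$, and $(n_1,n_2)=\delta\epsilon\,(1,1)$ for $r=2\epsilon$.

Reflection in $I$ exchanges the two choices of $K$ and reverses all Dehn twists. Hence one choice has $\delta\epsilon=1$. Take that one, and change the sign of the slopes on $T_0$ if necessary so that $\epsilon=1$. $\square$

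## §3. A manifold with four toroidal fillings

We now choose $N$ and $P$, define the manifold $M$ of Theorem 0.2, and deduce that $M$ is hyperbolic from its four special fillings.

Let $L=L_1\cup L_2\cup L_3$ be the three-chain link, which is the pretzel link of type $(2,2,2)$. We take the mirror image used by Martelli and Petronio [MP]. Its exterior $N$ is the magic manifold, which is hyperbolic. Let $P$ be the usual Seifert surface of the pretzel link, made of two disks and three bands with one full twist each. When $L$ is oriented as the boundary of $P$, all three linking numbers are $+1$. So $c_i$ has slope $-2$ in the standard coordinates. Take $\mu_i$ to be the meridian of $L_i$. Then our slope $x$ has standard coordinate
$$\alpha=-2+1/x. \tag{3.1}$$

Write $N\langle\alpha,\beta\rangle$ for the result of filling $T_1,T_2$ along the slopes with standard coordinates $\alpha,\beta$. We need two facts from [MP, Theorems 1.2 and 1.3, Tables 1 and 2].

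(a) $N\langle\alpha,\beta\rangle$ is hyperbolic unless $\alpha$ or $\beta$ lies in $\{\infty,-3,-2,-1,0\}$, or $(\alpha,\beta)$ is one of $(1,1)$, $(-4,-1/2)$, $(-3/2,-5/2)$ up to order.

(b) If $\beta$ has denominator $k\geq2$, then $N\langle0,\beta\rangle\cong N\langle\beta,0\rangle$ is the union of $D(2,3)$ and $A(k)$ along a torus, on which their fibers meet once. The fiber of $A(k)$ on $T_3$ is $\mu_3$.

We also use the results of Adams [Ad]. An embedded incompressible thrice punctured sphere in a hyperbolic manifold can be made totally geodesic. Moreover, cutting hyperbolic manifolds along such surfaces and regluing yields hyperbolic manifolds. Our $P$ is incompressible, because every essential simple closed curve on it is parallel to some $c_i$. Therefore $N^*$ is hyperbolic.

Let $X$ be as in Lemma 2.2. Define $M$ by filling $T_1$ along $x_1=1/2$ and $T_2$ along $x_2=-3/2$. Then $\partial M=T_0\cup T_3$, and $M(r)$ will always denote a filling on $T_0$.

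**Lemma 3.1.** *The following fillings of $M$ are unions of two pieces along a torus, the second piece containing $T_3$.*

*(1) $M(\infty)=D(2,3)\cup A(3)$.*

*(2) $M(1)=D(2,3)\cup A(5)$.*

*(3) $M(2)=N'\cup A(2)$, where $N'=N\langle-4/3,-4\rangle$ is hyperbolic.*

*(4) $M(0)=D(2,2)\cup N^*$.*

*Each of them is irreducible and $\partial$-irreducible, and the common boundary of its pieces is its only essential torus up to isotopy.*

*Proof.* By Lemma 2.2, the slopes $(x_1,x_2)$ are $(1/2,-3/2)$ in (1), $(5/2,1/2)$ in (2), and $(3/2,-1/2)$ in (3). By (3.1) their standard coordinates are $(0,-8/3)$, $(-8/5,0)$ and $(-4/3,-4)$. Now apply (a) and (b). In (4), the two filling slopes each meet the fiber twice, so they turn (pair of pants)$\,\times S^1$ into $D(2,2)$.

All the pieces are irreducible, $\partial$-irreducible and atoroidal. In each case the common torus is the Jaco–Shalen–Johannson torus, since either one side is hyperbolic or the two fibrations do not match. This gives the last assertion. $\square$

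**Lemma 3.2.** *$M$ is irreducible and $\partial$-irreducible, and is not Seifert fibered.*

*Proof.* A reducing sphere for $M$ would have to separate, because $M(0)$ is irreducible. It would bound a ball in both $M(0)$ and $M(\infty)$, and this ball would be the side containing the filling torus. Capping off the other side would then give both $M(0)$ and $M(\infty)$. But $M(0)$ has a hyperbolic piece and $M(\infty)$ has none.

An irreducible manifold bounded by two tori is $\partial$-irreducible. Finally, a filling of a Seifert fibered manifold has no hyperbolic piece. $\square$

The next proof uses the following two lemmas from [EW].

(c) [EW, Lemma 2.4] Let $T$ be an essential separating torus in an irreducible manifold. If $T$ compresses after two fillings on $T_0$ at distance at least 2, then $T$ and $T_0$ cobound a cable space.

(d) [EW, Lemma 3.4] On a given boundary torus of an irreducible, $\partial$-irreducible manifold, at most one filling is both reducible and $\partial$-reducible.

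**Lemma 3.3.** *$M$ is atoroidal, and hence hyperbolic.*

*Proof.* Suppose $T$ is an essential torus in $M$. It separates, since $M(0)$ has no nonseparating sphere and no nonseparating torus. Let $W$ be the side containing $T_0$, and $W'$ the other side. Both are irreducible and $\partial$-irreducible. Call $r\in\{\infty,0,1,2\}$ *good* if $T$ is incompressible in $M(r)$, and *bad* otherwise.

CASE 1. *$T_3\subset W$.*

If $r$ is bad, then $W(r)$ has two boundary tori and one of them compresses. So $W(r)$ is reducible and $\partial$-reducible. By (d), at most one slope is bad. If $r$ is good, then $T$ is either boundary parallel in $M(r)$ or isotopic to the torus of Lemma 3.1. So $W'$ is homeomorphic to $M(r)$ or to its first piece.

One of $\infty,1$ is good, so $W'$ is $D(2,3)$ or a toroidal graph manifold. One of $0,2$ is good, so $W'$ is $D(2,2)$ or has a hyperbolic piece. These conclusions are incompatible.

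CASE 2. *$T_3\subset W'$.*

If $r$ is good, then $T$ is not boundary parallel in $M(r)$, because $W'$ is not $T\times I$. So $W'$ is the second piece of $M(r)$. If $r$ is bad, then $W(r)$ is a solid torus, because $M(r)$ is irreducible. So $M(r)$ is a Dehn filling of $W'$.

Taking $r=0$, we see in either event that $W'$ is not Seifert fibered. The second pieces of $M(\infty),M(1),M(2)$ are Seifert fibered, so these three slopes are bad. Thus $W(\infty)$, $W(1)$ and $W(2)$ are solid tori. A filling of a cable space is a solid torus only if its slope has distance one from the cabling slope. No slope has distance one from each of $\infty,1,2$. Hence $W$ is not a cable space.

Since $\Delta(0,2)=2$, it follows from (c) that $0$ is good. So $W'=N^*$.

By Gabai's theorem on knots in solid tori with solid torus surgeries [Ga], $W$ is the exterior of a closed braid in the solid torus $W(\infty)$. Let $w$ be its number of strands. We have $w\geq3$, because $W$ is neither $T\times I$ nor a cable space. The meridians of $W(\infty)$ and $W(1)$ are slopes on $T$ at distance $w^2\geq9$ [Go1, Lemma 3.3]. Filling the hyperbolic manifold $N^*$ along them gives the toroidal manifolds $M(\infty)$ and $M(1)$. This contradicts the bound 8 of [Go2].

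Thus $M$ is atoroidal, and Lemma 3.2 shows that it is hyperbolic. $\square$

Let $M_x$ be the result of filling $M$ on $T_3$ along the slope $x$.

**Theorem 3.4.** *For all but finitely many reduced fractions $x=p/q$ with*
$$q\geq2,\qquad |p|\geq2,\qquad |p-q|\geq2, \tag{3.2}$$
*the manifold $M_x$ is hyperbolic and $M_x(\infty),M_x(0),M_x(1),M_x(2)$ are toroidal. Any infinite set of such fractions gives infinitely many distinct manifolds.*

*Proof.* By (b) and Lemma 2.2, the fibers on $T_3$ of $A(3)$, $A(5)$ and $A(2)$ have slopes $x=0$, $1$ and $\infty$ respectively. Therefore
$$\begin{aligned}
M_x(\infty)&=D(2,3)\cup D(3,|p|), & M_x(1)&=D(2,3)\cup D(5,|p-q|),\\
M_x(2)&=N'\cup D(2,q), & M_x(0)&=D(2,2)\cup N^*(x).
\end{aligned}$$
Here $N^*(x)$ is the corresponding filling of $N^*$. After finitely many $x$ are discarded, $M_x$ and $N^*(x)$ are hyperbolic. By (3.2) all eight pieces then have incompressible boundary, so the four fillings are toroidal. The last assertion holds because the volumes of the $M_x$ approach that of $M$ from below. $\square$

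## §4. The remaining fillings

In this section we prove that $M$ has no other nonhyperbolic filling on $T_0$, and we compute the homology of $M_x$. Fix a slope $r\notin\{\infty,0,1,2\}$. Then $X(r)=E\cup H(r)$, the two parts meeting along $P^+\cup P^-$. The boundary of each part consists of $P^\pm$ and three annuli, one on each $T_i$.

A *corner* is an arc which crosses one of these annuli from $P^+$ to $P^-$. A *bigon* is a properly embedded disk in $E$ or $H(r)$ whose boundary consists of two corners and two essential arcs in $P^\pm$.

**Lemma 4.1.** *$X(r)$ is hyperbolic, and neither $E$ nor $H(r)$ contains a bigon.*

*Proof.* Carry out the construction of §2 in $N_0=P\times S^1$, obtaining a manifold $X_0$. We may view $N_0$ as the exterior of an unknot together with two of its meridians, with $P$ the twice punctured spanning disk. Adding $K$ closes this open chain, with one half twist, into the four-chain link $8^4_2$. Its exterior $X_0$ is hyperbolic and has exactly four nonhyperbolic fillings on each cusp [MPR]. By Lemma 2.2, the fillings along $\infty,0,1,2$ are graph manifolds, so they are these four. Hence $X_0(r)$ is hyperbolic.

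Cutting $X_0(r)$ and $N$ along their pairs of pants gives $H(r)$ and $E$. By [Ad], both have hyperbolic structures in which $P^\pm$ are totally geodesic and the three annuli are cusps. Gluing them gives a hyperbolic structure on $X(r)$. The double of either part along $P^\pm$ is also hyperbolic, and a bigon would double to an essential annulus in it. $\square$

**Lemma 4.2.** *An essential disk in $E$ which is disjoint from $c_3$ meets $c_1\cup c_2$ in more than four points.*

*Proof.* Here $c_i$ denotes the core of the annulus $E\cap T_i$. The surface $P$ has a planar theta-curve as a spine, so $E$ is a genus two handlebody. Linking numbers with the curves $c_1,c_2$ of $P$ identify $H_1(E)$ with $\mathbb Z^2$. In these coordinates
$$c_1=(-2,1),\qquad c_2=(1,-2),\qquad c_3=(1,1).$$
All three classes are primitive, and $c_1,c_2$ map to $\mp3$ in $H_1(E)/\langle c_3\rangle\cong\mathbb Z$. It follows that a nonseparating disk disjoint from $c_3$ meets each of $c_1,c_2$ at least three times.

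Now let $\Gamma$ be a separating essential disk disjoint from $c_3$, and suppose it meets $c_1\cup c_2$ at most four times. It cuts $E$ into solid tori $E_1$ and $E_2$, with $c_3\subset\partial E_1$. Being primitive, $c_3$ generates $H_1(E_1)$. For a suitable generator $g$ of $H_1(E_2)$ we have
$$c_1=k_1c_3+3g,\qquad c_2=k_2c_3-3g,\qquad k_1+k_2=-1.$$
Primitivity gives $k_1,k_2\neq0$. So each of $c_1,c_2$ visits both sides of $\Gamma$, and therefore meets $\partial\Gamma$ exactly twice. Its part in the punctured torus $\partial E_1-\Gamma$ is then a single arc disjoint from $c_3$. Such an arc is trivial or runs once parallel to $c_3$. This forces $k_1,k_2=\pm1$, which contradicts $k_1+k_2=-1$. $\square$

The count in the next proof is a combinatorial Gauss–Bonnet argument of the kind used in [La].

**Lemma 4.3.** *$M(r)$ is hyperbolic.*

*Proof.* We have $M(r)=X(r)\cup V_1\cup V_2$, where $V_1,V_2$ are the solid tori attached to $T_1,T_2$. Suppose $M(r)$ contains an essential sphere, disk, annulus or torus, and take the first of these types which occurs. Among essential surfaces of that type, choose $F$ to meet $V_1\cup V_2$ in the least number $n$ of meridian disks. By Lemma 4.1, $n>0$.

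Minimality makes $F_0=F\cap X(r)$ incompressible in $X(r)$. It is also $\partial$-incompressible. Otherwise it would be a boundary parallel annulus, and $F$ would be a sphere bounding a ball.

Isotope $F_0$ so that first its boundary, and then the surface itself, meets $P^+\cup P^-$ minimally. Every arc and circle of intersection is then essential in both surfaces. Cut $F_0$ along these curves into *faces*, which lie alternately in $E$ and $H(r)$. Let $k(f)$ be the number of corners of a face $f$. This number is even, since each corner passes between $P^+$ and $P^-$.

A meridian of $V_i$ meets $c_i$ twice, so it is cut into four corners. If $k_3$ is the number of corners on $T_3$, then $\sum_f k(f)=4n+k_3$. The number of arcs of intersection is half the number of corners. Hence
$$0\leq\chi(F)=n+\sum_f\Big(\chi(f)-\frac{k(f)}2\Big)=\sum_f\Big(\chi(f)-\frac{k(f)}4\Big)-\frac{k_3}{4}. \tag{4.1}$$

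A disk face has corners, because the closed curves in question are essential. It cannot have just two, by Lemma 4.1. So no term on the right of (4.1) is positive, and they must all vanish. Thus $k_3=0$, and every face which has corners is a disk with four corners.

Since $n>0$, some such face $f$ lies in $E$. Its boundary is essential on $\partial E$, because its arcs in $P^\pm$ are essential. It misses $c_3$ and meets $c_1\cup c_2$ four times. This contradicts Lemma 4.2. $\square$

**Theorem 4.4.** *For all but finitely many $x=p/q$ satisfying (3.2), $M_x$ is hyperbolic, $M_x(r)$ is toroidal for $r=\infty,0,1,2$, and $M_x(r)$ is hyperbolic for every other $r$. If moreover $q$ is odd and $p$ is not divisible by 3, then $M_x$ is the exterior of a knot in a hyperbolic integral homology sphere.*

*Proof.* By Theorem 3.4, the first sentence only needs to be proved for slopes $r\notin\{\infty,0,1,2\}$. Since $M$ is hyperbolic, there are finite sets $\Sigma_0$ and $\Sigma_3$ such that $M_x(r)$ is hyperbolic whenever $r\notin\Sigma_0$ and $x\notin\Sigma_3$. If $r\in\Sigma_0$, then $M(r)$ is hyperbolic by Lemma 4.3, so $M_x(r)$ is hyperbolic for all but finitely many $x$. Discarding $\Sigma_3$ and these finitely many finite sets proves the claim.

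Now $X$ is the exterior of $K\cup L$ in $S^3$, so $H_1(X)$ is free on the meridian $\mu_0$ of $K$ and $\mu_1,\mu_2,\mu_3$. Since $K$ is homologous to $c_1-c_2$ near $P$, its linking numbers with $L_1,L_2,L_3$ are $-3,3,0$. The curves $c_i\subset T_i$ thus represent
$$\begin{aligned}
c_1&=-2\mu_1+\mu_2+\mu_3-3\mu_0,\\
c_2&=\mu_1-2\mu_2+\mu_3+3\mu_0,\\
c_3&=\mu_1+\mu_2-2\mu_3 .
\end{aligned}$$
The group $H_1(M_x)$ is obtained by killing $2\mu_1+c_1$, $\;2\mu_2-3c_2$ and $q\mu_3+pc_3$. The first relation gives $\mu_2=3\mu_0-\mu_3$. On the generators $\mu_1,\mu_3,\mu_0$, the other two have matrix
$$\begin{pmatrix}-3&-11&15\\ p&q-3p&3p\end{pmatrix},$$
whose maximal minors are $20p-3q$, $\;-24p$ and $12p-15q$.

Suppose $q$ is odd and $3\nmid p$. Then the first minor is prime to 6. Any other prime dividing the first two minors would divide both $p$ and $q$. Hence $H_1(M_x)\cong\mathbb Z$.

By duality $H_1(M_x,\partial M_x)=0$, so $H_1(T_0)$ maps onto $H_1(M_x)$. Consequently infinitely many fillings of $M_x$ are integral homology spheres, and all but at most four of them are hyperbolic. In any one of these, $M_x$ is the exterior of the core of the filling torus. $\square$

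## References

[Ad] C. Adams, *Thrice-punctured spheres in hyperbolic 3-manifolds*, Trans. Amer. Math. Soc. **287** (1985), 645–656.

[Du] N. Dunfield, *A census of exceptional Dehn fillings*, Characters in low-dimensional topology, Contemp. Math. **760**, 2020, pp. 143–155; arXiv:1812.11940.

[Eu] M. Eudave-Muñoz, *Non-hyperbolic manifolds obtained by Dehn surgery on hyperbolic knots*, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, pp. 35–61.

[EW] M. Eudave-Muñoz and Y-Q. Wu, *Nonhyperbolic Dehn fillings on hyperbolic 3-manifolds*, Pacific J. Math. **190** (1999), 261–275. Lemma numbers refer to the 1997 arXiv version.

[Ga] D. Gabai, *Surgery on knots in solid tori*, Topology **28** (1989), 1–6.

[Go1] C. Gordon, *Dehn surgery and satellite knots*, Trans. Amer. Math. Soc. **275** (1983), 687–708.

[Go2] ———, *Boundary slopes of punctured tori in 3-manifolds*, Trans. Amer. Math. Soc. **350** (1998), 1713–1790.

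[GW] C. Gordon and Y-Q. Wu, *Toroidal Dehn fillings on hyperbolic 3-manifolds*, Mem. Amer. Math. Soc. **194** (2008), no. 909.

[Ki] R. Kirby (ed.), *Problems in low-dimensional topology*, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

[La] M. Lackenby, *Word hyperbolic Dehn surgery*, Invent. Math. **140** (2000), 243–282.

[MP] B. Martelli and C. Petronio, *Dehn filling of the "magic" 3-manifold*, Comm. Anal. Geom. **14** (2006), 969–1026; arXiv:math/0204228.

[MPR] B. Martelli, C. Petronio and F. Roukema, *Exceptional Dehn surgery on the minimally twisted five-chain link*, Comm. Anal. Geom. **22** (2014), 689–735.

[Mo] J. Montesinos, *Surgery on links and double branched covers of $S^3$*, Annals of Math. Studies **84**, 1975, pp. 227–260.

[Ni] Y. Ni, *Dehn surgeries on knots in product manifolds*, J. Topol. **4** (2011), 799–816.

[Te] M. Teragaito, *Hyperbolic knots with three toroidal Dehn surgeries*, J. Knot Theory Ramifications **17** (2008), 1051–1061.

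[Th] W. Thurston, *Three dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. **6** (1982), 357–381.
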